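\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}

\newenvironment{proof}
      {\medskip\noindent{\bf Proof:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{An Improved Lower Bound for the Ramsey Multiplicity of Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
We prove that if $t$ is large and $n$ is large in terms of $t$, then every
two-colouring of the edges of $K_n$ contains at least
\[\frac{n^t}{2.11^{t^2}}\]
monochromatic copies of $K_t$. The best previous bound, due to Conlon
\cite{C12}, had a constant $C \approx 2.18$ in place of $2.11$. Our result
confirms his conjecture that this constant can be lowered.
\end{abstract}

\section{Introduction}

Write $k_t(n)$ for the smallest number of monochromatic copies of $K_t$ that a
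red/blue-colouring of the edges of $K_n$ can have. The proportion
$k_t(n)/\binom{n}{t}$ does not decrease with $n$, and its limit
\[c_t = \lim_{n \rightarrow \infty} \frac{k_t(n)}{\binom{n}{t}}\]
is called the Ramsey multiplicity constant of $K_t$. We are concerned with how
quickly $c_t$ decays as $t$ grows.

The first estimates are due to Erd\H{o}s \cite{E62}, who showed that
\begin{equation}\label{erdos}
\binom{r(t,t)}{t}^{-1} \leq c_t \leq 2^{1 - \binom{t}{2}},
\end{equation}
where $r(t,t)$ is the diagonal Ramsey number. The upper bound comes from a
random colouring. It is exact for $t = 3$, by a theorem of Goodman \cite{G59},
but Thomason \cite{T89} showed that it is not exact for any larger $t$. Better
constructions are still being found for small $t$ (see \cite{PPSS} and
\cite{EF}), though no known construction changes the asymptotic form
$\sqrt{2}^{\,-(1+o(1))t^2}$ of the upper bound.

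In the other direction, Conlon \cite{C12} developed a counting version of the
Erd\H{o}s--Szekeres argument \cite{ES35} and used it to prove that
\[c_t \geq C^{-(1+o(1))t^2},\]
where $C \approx 2.18$ is defined by a differential equation. He conjectured
that $C$ could be replaced by something smaller, and expected this to be about
as hard as proving that $r(t,t) \leq (4-\epsilon)^t$.

That inequality is now a theorem of Campos, Griffiths, Morris and Sahasrabudhe
\cite{CGMS}. The base has since been reduced several times, by Gupta, Ndiaye,
Norin and Wei \cite{GNNW} and by Lu and Wang \cite{LW} among others, and Chen,
Fan and Wang \cite{CFW} have recently reached $3.4451$. Substituted into
(\ref{erdos}), however, this gives only $c_t \geq 3.4451^{-t^2}$, and to our
knowledge Conlon's bound has remained the best known. We prove his conjecture,
with an explicit constant.

\begin{theorem}\label{main}
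For all sufficiently large $t$,
\[c_t \geq 2.11^{-t^2}.\]
\end{theorem}

The proof is a dichotomy. As long as neither colour is much denser than
$0.659$ in the current vertex set, the Erd\H{o}s--Szekeres process can be made
to use the two colours equally often. This leads to the constant
$(0.659 \times 0.341)^{-1/2}$, which is just below $2.11$. Once one colour is
denser than this, we switch to a process with two vertex sets, of the kind
introduced in \cite{CGMS}.

The step which drives the second process, Theorem \ref{step} below, is a
variant of Claim 2.1 of \cite{CFW}. That argument already measures a pair of
sets by an operator norm of the excess red density and reweights the second
set during a blue step, and it builds in turn on \cite{GNNW} and \cite{LW}.
In order to count cliques we need two further things: many choices for each
vertex, and control of each of the two sets separately rather than of a
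product of their sizes. We prove everything that we use, and the numerical
part of the argument can be checked with a pocket calculator.

We begin with a way of keeping track of the red and blue counts at the same
time. By itself this does no better than $2.18$, but the rest of the paper
depends on it.

\section{Keeping two accounts}

Let $V$ be the vertex set of a red/blue-coloured $K_n$. It is convenient to
colour the loops $vv$ as well, in any way, so that the red and blue
neighbourhoods $N_R(v)$ and $N_B(v)$ partition $V$. For $S \subseteq V$, put
$\mu(S) = |S|/n$, and let $R_k(S)$ be $n^{-k}$ times the number of sequences
$(v_1, \dots, v_k) \in S^k$ with $v_i v_j$ red for all $i < j$. Define $B_k(S)$
in the same way for blue, and take $R_0 = B_0 = 1$. These quantities cannot
increase when $S$ shrinks or $k$ grows.

For fixed $t$, the sum $R_t(V) + B_t(V)$ differs by $O(1/n)$ from the
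proportion of $K_t$s which are monochromatic. It is therefore enough to bound
$\max(R_t(V), B_t(V))$ from below. From now on, all constants and error terms
are independent of $n$ and of the colouring, and logarithms are natural.

Since $R_k(S)$ is $1/n$ times the sum of $R_{k-1}(S \cap N_R(v))$ over
$v \in S$, every non-empty $T \subseteq S$ contains a vertex $v$ with
\begin{equation}\label{pick}
R_{k-1}(S \cap N_R(v)) \leq \frac{R_k(S)}{\mu(T)},
\end{equation}
and the same holds for blue. So choosing a vertex from a set of measure
$e^{-u}$ costs a factor $e^{u}$ in the count for its own colour and nothing in
the other. We record these costs in a game.

\medskip\noindent
{\bf Definition} {\it For $0 < \eta \leq 1$, let $\G_\eta$ be the set of points
$(\alpha, \beta) \in [0,\infty)^2$ such that
\begin{equation}\label{adm}
\eta (1-z) (\alpha + \log(1-z)) + z (\beta + \log z) \geq 0
\quad \mbox{for all } 0 \leq z \leq 1,
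\end{equation}
where $0 \log 0 = 0$.}
\medskip

The set $\G_\eta$ is convex. For every $0 < y < 1$ it contains the point
\[\gamma_\eta(y) = \left(\log \frac{1}{1-y} + \frac{1-\eta}{\eta}\, y, \;\;
\log \frac{1}{y} - (1-\eta)(1-y)\right).\]
Indeed, the inequality $a \log (a/b) \geq a - b$ shows that at this point the
left side of (\ref{adm}) is at least
\[\eta(y - z) + (1-\eta) y (1-z) + (z - y) - (1-\eta) z (1-y) = 0.\]

\medskip\noindent
{\bf Definition} {\it Let $0 < \sigma \leq 1$, let
$\eta : (0,1] \rightarrow (0,1]$ be a step function, and suppose that $t$ and
$\sigma t$ are positive integers. The $(\sigma, \eta)$-game starts at the
position $(i,j,u) = (\sigma t, t, 0)$, with an empty red account and an empty
blue account. In each round we name a point
$(\alpha, \beta) \in \G_{\eta(j/t)}$, after which an opponent picks a colour.
\begin{itemize}
\item
If it is red, $u$ is added to the red account and we move to
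$(i-1, j, u + \alpha)$.
\item
If it is blue, $u$ is added to the blue account and we move to
$(i, j-1, u + \beta)$.
\end{itemize}
The game ends when $i = 0$ or $j = 0$.}
\medskip

It is easy to play so as to keep one of the accounts small. A plan is a pair
of such strategies, one for each colour. Inequalities between points are to be
read coordinate by coordinate.

\medskip\noindent
{\bf Definition} {\it A plan for the $(\sigma,\eta)$-game consists of constants
$c, L \geq 0$ and bounded, non-negative, piecewise continuous functions $F$,
$G$ and $d$ with the following property. For all $0 < \kappa \leq \sigma$ and
$0 < \lambda \leq 1$, the set $\G_{\eta(\lambda)} \cap [0,L]^2$ contains points
$\gamma_B$ and $\gamma_R$ with
\begin{equation}\label{plan}
\lambda \gamma_B \leq (c, F(\lambda)) \quad \mbox{and} \quad
\kappa \gamma_R \leq (G(\kappa), d(\lambda)).
\end{equation}
The red and blue values of the plan are, respectively,
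\[P = \int_0^\sigma G(\kappa)\, d\kappa + \int_0^1 d(\lambda)\, d\lambda
\quad \mbox{and} \quad Q = c \sigma + \int_0^1 F(\lambda)\, d\lambda.\]}

The two strategies can be followed simultaneously. The argument is that of
Blackwell's approachability theorem \cite{B56}.

\begin{theorem}\label{game}
Given a plan with values $P$ and $Q$, we can play the game, naming only points
of $[0,L]^2$, so that the red account never exceeds $(P + o(1))t^2$ and the
blue account never exceeds $(Q + o(1))t^2$.
\end{theorem}

\begin{proof}
Consider a round which starts at $(i,j,u)$ and increases $u$ by $\Delta$.
Whichever colour is picked, the red account plus $iu$ goes up by at most
$i \Delta$, and the blue account plus $ju$ goes up by at most $j \Delta$. The
accounts are therefore at most $\sum i \Delta$ and $\sum j \Delta$, where we
sum over the rounds played so far.

In each round, take $\gamma_R$ and $\gamma_B$ from (\ref{plan}) with
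$\kappa = i/t$ and $\lambda = j/t$. Let $\Delta_R$ and $\Delta_B$ be their
first coordinates if the opponent picks red, and their second coordinates
otherwise. Each value of $i$ occurs in at most one red round and each value of
$j$ in at most one blue round, so
\begin{eqnarray*}
\sum i \Delta_R & \leq & t \sum_{i=1}^{\sigma t} G(i/t) + t \sum_{j=1}^t d(j/t)
\; = \; (P + o(1))t^2,\\
\sum j \Delta_B & \leq & c \sigma t^2 + t \sum_{j=1}^t F(j/t)
\; = \; (Q + o(1))t^2.
\end{eqnarray*}
It remains to control $\xi_R = \sum i(\Delta - \Delta_R)$ and
$\xi_B = \sum j(\Delta - \Delta_B)$.

Write $\xi^+ = \max(\xi, 0)$. At the start of each round, put
$w_R = i \xi_R^+$ and $w_B = j \xi_B^+$, and name the point
\[\frac{w_R \gamma_R + w_B \gamma_B}{w_R + w_B},\]
or $\gamma_R$ if both weights vanish. This is allowed, by convexity. Whatever
the opponent does, the resulting changes $h_R$ and $h_B$ in $\xi_R$ and $\xi_B$
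have size at most $Lt$ and satisfy
\[\xi_R^+ h_R + \xi_B^+ h_B
= w_R (\Delta - \Delta_R) + w_B (\Delta - \Delta_B) = 0.\]
Since $((\xi + h)^+)^2 \leq (\xi^+ + h)^2$, the quantity
$(\xi_R^+)^2 + (\xi_B^+)^2$ grows by at most $2L^2t^2$ in each round. There are
at most $2t$ rounds, so $\xi_R, \xi_B \leq 2L t^{3/2}$ throughout.
\end{proof}

When $\eta$ is identically $1$, the game describes the Erd\H{o}s--Szekeres
process.

\begin{theorem}\label{oneset}
Suppose that the $(\sigma, 1)$-game has a plan with values $P$ and $Q$. Then
every non-empty $S \subseteq V$ satisfies
\[R_{\sigma t}(S) \geq \mu(S)^{\sigma t} e^{-(P + o(1))t^2}
\quad \mbox{or} \quad
B_t(S) \geq \mu(S)^t e^{-(Q + o(1))t^2}.\]
\end{theorem}

\begin{proof}
We play as in Theorem \ref{game}, keeping a set $U \subseteq S$ with
$\mu(U) \geq e^{-u} \mu(S)$. At the start, $U = S$. Suppose that we have named
$(\alpha, \beta)$. If a vertex is joined in blue to a proportion $z$ of $U$,
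then (\ref{adm}) implies that $1 - z \geq e^{-\alpha}$ or $z \geq e^{-\beta}$.
One of these two alternatives holds on a set $T$ containing at least half of
$U$, and we let the opponent pick the corresponding colour. We then choose
$v \in T$ by (\ref{pick}), applied to $R_i(U)$ or $B_j(U)$, and replace $U$ by
its intersection with the neighbourhood of $v$ in that colour.

A red round multiplies $R_i(U)$ by at most $2e^u/\mu(S)$ and does not increase
$B_j(U)$, and similarly for a blue round. If the game ends with $i = 0$, then
\[1 = R_0(U) \leq (2/\mu(S))^{\sigma t} e^{(P + o(1))t^2} R_{\sigma t}(S),\]
which is the first conclusion. If it ends with $j = 0$, we get the second.
\end{proof}

For orientation, take $\sigma = 1$ and $d = c \approx 0.357$, and let $F$ and
$G$ be close to $-\lambda \log(1 - e^{-c/\lambda})$. Numerically, this gives
$e^P = e^Q \approx 2.18$, so we have gained nothing yet.

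\section{Adding a second set}

Suppose that red has density a little over $p$ between two sets $X$ and $Y$.
We would like to run the process above inside $X$, while $Y$ shrinks only by a
factor $p$ for each red vertex chosen. The difficulty is that red steps may
lower the density between the two sets. If they do, then blue steps raise it,
provided that we shift some of the weight on $Y$ towards the red neighbours of
the chosen vertex. The parameter $\eta$ measures the size of this shift.

Fix $1/2 \leq p < 1$ and $0 < \delta < 1-p$. For $0 < \eta < 1$, let
\[D(\eta) = (p + \eta(1-p)) \log \frac{p + \eta(1-p)}{p}
+ (1-\eta)(1-p) \log (1-\eta).\]
Let $0 < \epsilon \leq 1/2$ and $s = 1/(1-\epsilon)$. For functions
$f, g : V \rightarrow [0, \infty)$ and a real number $a$, put
\[\|f\|_{[a]} = \|f\|_1 + e^{-\epsilon a} \|f\|_s, \qquad
E(f,g) = \frac{1}{n^2} \sum_{x, y \in V} f(x) g(y)
\left(1_{\{xy \mbox{\scriptsize\ is red}\}} - p - \delta\right),\]
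where the norms on the right are taken with respect to $\mu$. We write $f_Z$
for the product of $f$ and the indicator function of $Z$.

\medskip\noindent
{\bf Definition} {\it Let $\theta = \delta/6$. A pair $(X,Y)$ of subsets of
$V$, not necessarily disjoint, is $(a,b)$-good if there are non-negative,
non-zero functions $f$ and $g$, supported in $X$ and $Y$ respectively, with
\[E(f,g) \geq \theta \|f\|_{[a]} \|g\|_{[b]}.\]}

Both sets of a good pair are large. Since $E(f,g) \leq \|f\|_1 \|g\|_{[b]}$, we
have $\|f\|_1 \geq \theta e^{-\epsilon a} \|f\|_s$, while H\"older's inequality
gives $\|f_T\|_1 \leq \mu(T)^\epsilon \|f\|_s$. The same applies to $g$. So, on
setting $K = \epsilon^{-1} \log (2/(\delta \theta))$, we find that
\begin{equation}\label{size}
\mu(Y) \geq e^{-b-K}, \quad \mbox{and} \quad \mu(T) \geq e^{-a-K}
\mbox{ whenever } \|f_T\|_1 \geq \tfrac{\delta}{2} \|f\|_1.
\end{equation}

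\begin{theorem}\label{step}
Let $0 < \eta < 1$ and $L \geq 0$, and let $\epsilon$ be sufficiently small in
terms of $p$, $\delta$, $\eta$ and $L$. Suppose that $(X,Y)$ is $(a,b)$-good and
that $(\alpha, \beta) \in \G_\eta \cap [0,L]^2$. Then there is a set
$T \subseteq X$ with $\mu(T) \geq e^{-a-K}$ such that one of the following
statements holds for every $v \in T$:
\begin{itemize}
\item[(R)]
$(X \cap N_R(v), Y \cap N_R(v))$ is
$(a + \alpha + \delta, \, b + \log (1/p))$-good;
\item[(B)]
$(X \cap N_B(v), Y)$ is
$(a + \beta + \delta, \, b + D(\eta) + \delta)$-good.
\end{itemize}
It is the same statement for all $v \in T$.
\end{theorem}

\begin{proof}
Choose non-negative $f$ and $g$, supported in $X$ and $Y$, which maximise
$E(f,g)$ subject to $\|f\|_{[a]} = \|g\|_{[b]} = 1$. Call the maximum $\Theta$,
so that $\Theta \geq \theta$. Put $\phi = e^{-\epsilon a} \|f\|_s$ and
$\psi = e^{-\epsilon b} \|g\|_s$, and define four probability measures on $V$ by
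\[\tilde f(Z) = \frac{\|f_Z\|_s^s}{\|f\|_s^s}, \qquad
\bar f(Z) = \|f_Z\|_1 + \phi \tilde f(Z),\]
\[\tilde g(Z) = \frac{\|g_Z\|_s^s}{\|g\|_s^s}, \qquad
\bar g(Z) = \|g_Z\|_1 + \psi \tilde g(Z).\]
The function $\Theta \|f + \tau f_Z\|_{[a]} - E(f + \tau f_Z, g)$ is
non-negative for $\tau > -1$ and vanishes at $\tau = 0$. Differentiating there,
and doing the same for $g$, we get
\begin{equation}\label{first}
E(f_Z, g) = \Theta \bar f(Z), \qquad E(f, g_Z) = \Theta \bar g(Z)
\end{equation}
for every $Z \subseteq V$. When $Z$ is a single vertex, this tells us that
\[\|g_{N_R(x)}\|_1 \geq (p + \delta) \|g\|_1 \mbox{ if } f(x) > 0, \qquad
\|f_{N_R(y)}\|_1 \geq (p + \delta) \|f\|_1 \mbox{ if } g(y) > 0.\]
Averaging the second inequality with respect to $\tilde g$, we see that
$\tilde g(N_R(v))$ has mean at least $p + \delta$ when $v$ is chosen with
probability proportional to $f$. Hence
\[T_0 = \{v : f(v) > 0 \mbox{ and } \tilde g(N_R(v)) \geq p\}\]
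satisfies $\|f_{T_0}\|_1 \geq \delta \|f\|_1$. By (\ref{size}), it is now enough
to show that every $v \in T_0$ satisfies at least one of (R) and (B).

Fix such a $v$, and write $R = N_R(v)$, $B = N_B(v)$, $\pi = \tilde g(R)$ and
$\bar\pi = \bar g(R)$. Then $\pi \geq p$ and
$\bar\pi \geq p \|g\|_1 + p \psi = p$. We will test (R) with the functions $f_R$
and $g_R$, and (B) with $f_B$ and
\[g' = \eta g_R + (1-\eta) \bar\pi g.\]
By bilinearity and (\ref{first}),
\begin{eqnarray}
\eta E(f_R, g_R) + E(f_B, g') & = & \eta E(f, g_R) + (1-\eta) \bar\pi E(f_B, g)
\nonumber\\
& = & \Theta \bar\pi \left(\eta + (1-\eta) \bar f(B)\right). \label{identity}
\end{eqnarray}
We claim that
\begin{eqnarray}
\|g_R\|_{[b + \log(1/p)]} & \leq & \bar\pi, \label{n1}\\
\|g'\|_{[b + D(\eta) + \delta]} & \leq & \bar\pi, \label{n2}\\
\eta \|f_R\|_{[a + \alpha + \delta]} + \|f_B\|_{[a + \beta + \delta]} & \leq &
\eta + (1-\eta) \bar f(B). \label{n3}
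\end{eqnarray}
These inequalities finish the proof. The functions $g_R$ and $g'$ are non-zero,
and so is at least one of $f_R$ and $f_B$. If (R) and (B) both failed, the left
side of (\ref{identity}) would therefore be strictly less than
$\theta \bar\pi (\eta + (1-\eta) \bar f(B))$, which is impossible.

The left side of (\ref{n1}) is $\|g_R\|_1 + \psi p^\epsilon \pi^{1-\epsilon}$.
Since $p \leq \pi$, this is at most $\|g_R\|_1 + \psi \pi = \bar\pi$.

For (\ref{n2}), write $g' = hg$, where $h = \eta 1_R + (1-\eta)\bar\pi$, and let
$\mathbb{E}$ denote expectation with respect to $\tilde g$. Then
$\|g'\|_s = \|g\|_s (\mathbb{E} h^s)^{1/s}$. The distribution of $h$ is
determined by $(\pi, \bar\pi) \in [p,1]^2$, and $h$ is bounded away from zero.
Uniformly over this square, Taylor's theorem gives
\[\log (\mathbb{E} h^s)^{1/s} = \log \mathbb{E} h + \epsilon H + O(\epsilon^2),
\qquad H = \frac{\mathbb{E}(h \log h)}{\mathbb{E} h} - \log \mathbb{E} h.\]
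Let $\rho = 1 + \eta/((1-\eta)\bar\pi)$ be the ratio of the two values of $h$,
and let $W = 1 + \pi(\rho - 1)$. Then $H = \pi \rho \log \rho / W - \log W$, so
\[\frac{\partial H}{\partial \rho} = \frac{\pi(1-\pi) \log \rho}{W^2} \geq 0,
\qquad
\frac{\partial H}{\partial \pi} = \frac{\rho \log \rho - (\rho - 1) W}{W^2}
\leq 0.\]
The last inequality holds because $\pi \geq 1/2$, so that
\[\frac{\rho \log \rho}{\rho - 1} \leq \sqrt{\rho} \leq \frac{1+\rho}{2} \leq W.\]
Thus $H$ is largest when $\pi = \bar\pi = p$, and there it equals $D(\eta)$. For
small $\epsilon$, it follows that
$e^{-\epsilon (D(\eta) + \delta)} (\mathbb{E} h^s)^{1/s} \leq \mathbb{E} h$. The
left side of (\ref{n2}) is then at most
\[\|g'\|_1 + \psi\, \mathbb{E} h
= \eta \bar g(R) + (1-\eta) \bar\pi \bar g(V) = \bar\pi.\]

For (\ref{n3}), let $z = \tilde f(B)$. The left side is
$\eta \|f_R\|_1 + \|f_B\|_1 + \phi J$, where
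\[J = \eta (1-z)^{1-\epsilon} e^{-\epsilon(\alpha + \delta)}
+ z^{1-\epsilon} e^{-\epsilon(\beta + \delta)}.\]
The second derivative of $J$ with respect to $\epsilon$ is uniformly bounded for
$\epsilon \leq 1/2$, $0 \leq z \leq 1$ and $0 \leq \alpha, \beta \leq L$. By
(\ref{adm}), the first derivative at $\epsilon = 0$ is at most $-\delta \eta$.
So $J \leq \eta(1-z) + z$ for small $\epsilon$. The left side of (\ref{n3}) is
therefore at most $\eta \bar f(R) + \bar f(B)$, which equals the right side.
\end{proof}

\section{The dense case}

We can now deal with colourings in which one colour has a clear majority.

\begin{theorem}\label{dense}
There is a constant $c_0 > 0$ such that the following holds for all $t \geq 1$.
If $S \subseteq V$ is non-empty and at least half of its vertices have at least
$0.6592 |S|$ red neighbours in $S$, then
\[\max(R_t(S), B_t(S)) \geq c_0\, \mu(S)^t e^{-0.746 t^2}.\]
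\end{theorem}

The idea is to find $0.79t$ red vertices by means of Theorem \ref{step}, and
then to apply Theorem \ref{oneset} in their common red neighbourhood. We need a
plan for each of these two stages.

It is enough to check (\ref{plan}) at finitely many nodes and to interpolate
linearly. Indeed, suppose that $\gamma'$ and $\gamma''$ lie in the same set
$\G_\eta$ and satisfy the first inequality of (\ref{plan}) at $\lambda'$ and
$\lambda''$. If $F$ is linear in between and
$\lambda = (1-\tau) \lambda' + \tau \lambda''$, then
\[\frac{(1-\tau) \lambda' \gamma' + \tau \lambda'' \gamma''}{\lambda}\]
is a convex combination of $\gamma'$ and $\gamma''$ which satisfies the
inequality at $\lambda$. Below the first node we keep using the point chosen for
that node, and let $F$ decrease linearly to $F(0) = 0$. The same remarks apply
to $G$. All the points used lie in the convex hull of a finite set, so a
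suitable $L$ exists, and the integrals of $F$ and $G$ are given exactly by the
trapezium rule.

For the first stage, take $\sigma = 0.79$ and $c = 0.45$, and let
\[(\eta(\lambda), d(\lambda)) = \left\{ \begin{array}{ll}
(3/7, \; 0.295) & \mbox{if $\lambda \leq 1/2$};\\
(4/7, \; 0.25) & \mbox{if $\lambda > 1/2$}.
\end{array} \right.\]
Each row of the following two tables gives a value of $y$ for which
$\lambda \gamma_\eta(y) \leq (0.45, F(\lambda))$. The function $F$ has a jump at
$\lambda = 1/2$.
\[\begin{array}[t]{c|c|c}
\multicolumn{3}{c}{\eta = 3/7}\\
\lambda & y & F(\lambda)\\ \hline
0.1 & 0.9600 & 0.0018\\
0.2 & 0.7230 & 0.0333\\
0.3 & 0.5409 & 0.1057\\
0.4 & 0.4265 & 0.2098\\
0.5 & 0.3508 & 0.3383
\end{array}
\qquad\qquad
\begin{array}[t]{c|c|c}
\multicolumn{3}{c}{\eta = 4/7}\\
\lambda & y & F(\lambda)\\ \hline
0.5 & 0.4360 & 0.2943\\
0.6 & 0.3744 & 0.4287\\
0.7 & 0.3277 & 0.5793\\
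0.8 & 0.2911 & 0.7443\\
0.9 & 0.2618 & 0.9215\\
1.0 & 0.2378 & 1.1097
\end{array}\]
Each row of the next table gives values $y_1$ and $y_2$ for which
\[\kappa \gamma_{3/7}(y_1) \leq (G(\kappa), 0.295) \quad \mbox{and} \quad
\kappa \gamma_{4/7}(y_2) \leq (G(\kappa), 0.25).\]
\[\begin{array}{c|c|c|c}
\kappa & y_1 & y_2 & G(\kappa)\\ \hline
0.10 & 0.0400 & 0.0548 & 0.0098\\
0.20 & 0.1500 & 0.2037 & 0.0762\\
0.30 & 0.2500 & 0.3256 & 0.1915\\
0.40 & 0.3300 & 0.4170 & 0.3410\\
0.50 & 0.3930 & 0.4868 & 0.5162\\
0.60 & 0.4460 & 0.5417 & 0.7120\\
0.70 & 0.4904 & 0.5860 & 0.9297\\
0.79 & 0.5247 & 0.6190 & 1.1404
\end{array}\]
Here $\int F < 0.3896$, $\int G < 0.3244$ and $\int d = 0.2725$, so the values of
this plan satisfy
\begin{equation}\label{plan1}
P_1 < 0.5969, \qquad Q_1 < 0.7451.
\end{equation}

For the second stage, take $\sigma = 0.21$, $\eta = 1$, $c = 1$ and $d = 0.02$.
Using the point $\gamma_1(1 - e^{-1/\lambda})$, we may let $F$ be any upper bound
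for $-\lambda \log (1 - e^{-1/\lambda})$ at the nodes. At
$\lambda = 0.1, 0.2, \dots, 1$ we take the values
\[\begin{array}{lllll}
0.0001, & 0.0014, & 0.0109, & 0.0343, & 0.0728,\\
0.1257, & 0.1918, & 0.2701, & 0.3594, & 0.4587.
\end{array}\]
Using $\gamma_1(e^{-0.02/\kappa})$, we may likewise let $G$ be any upper bound for
$-\kappa \log (1 - e^{-0.02/\kappa})$. At $\kappa = 0.03, 0.06, \dots, 0.21$ we
take
\[0.0217, \quad 0.0757, \quad 0.1452, \quad 0.2249, \quad 0.3122, \quad 0.4055,
\quad 0.5038.\]
Then $\int F < 0.1296$ and $\int G < 0.0432$, so that
\begin{equation}\label{plan2}
P_2 < 0.0632, \qquad Q_2 < 0.3396.
\end{equation}

\medskip\noindent
{\bf Proof of Theorem \ref{dense}:}\hspace{1mm}
By restricting the colouring to $S$, we may assume that $S = V$. We will show
that, for $t$ divisible by $100$,
\begin{equation}\label{goal}
\max(R_t(V), B_t(V)) \geq e^{-(0.7453 + o(1))t^2}.
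\end{equation}
Rounding $t$ up then gives the theorem for all large $t$. The remaining values
are covered by the choice of $c_0$, since a random sequence of $r(t,t)$ vertices
always has a monochromatic subsequence of length $t$, and so
$R_t(V) + B_t(V) \geq \binom{r(t,t)}{t}^{-1}$.

Take $p = 0.659$ and $\delta = 0.0001$. Fix $\epsilon$ so that Theorem
\ref{step} holds for both $\eta = 3/7$ and $\eta = 4/7$, with the $L$ of the
first plan. Let $f$ be the indicator function of the vertices with at least
$(p + 2\delta) n$ red neighbours, and let $g = 1$. Then
$E(f,g) \geq \delta \|f\|_1$ and $\|g\|_{[0]} = 2$. Since $\|f\|_1 \geq 1/2$, we
also have $\|f\|_{[0]} \leq 3 \|f\|_1$. Hence $(V,V)$ is $(0,0)$-good.

Now play the first-stage game as in Theorem \ref{game}, keeping sets
$X \subseteq Y$ which form an $(a,b)$-good pair. At the start, $X = Y = V$ and
$a = b = 0$. At the position $(i,j,u)$ we apply Theorem \ref{step}, with
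$\eta(j/t)$ and the point that we have named, and let the opponent pick red or
blue according as (R) or (B) holds on $T$. In the red case we choose $v \in T$
by applying (\ref{pick}) to $R_{0.21t + i}(Y)$, and in the blue case by applying
it to $B_j(X)$. We then update $X$, $Y$, $a$ and $b$ as in (R) or (B).

The difference $a - u$ grows by $\delta$ in each round, so we always have
$\mu(T) \geq e^{-u - 2\delta t - K}$. A red round does not increase $B_j(X)$ and
a blue round does not change $Y$. As there are at most $t$ rounds of each
colour, at all times
\begin{eqnarray}
R_{0.21t + i}(Y) & \leq & e^{(P_1 + 2\delta + o(1))t^2} R_t(V), \label{redY}\\
B_j(X) & \leq & e^{(Q_1 + 2\delta + o(1))t^2} B_t(V). \label{blueX}
\end{eqnarray}

If the game ends with $j = 0$, then (\ref{goal}) follows from (\ref{blueX}) and
(\ref{plan1}). So suppose that it ends with $i = 0$. We have
$\log(1/p) < 0.41704$, $D(3/7) < 0.0523$ and $D(4/7) < 0.0974$, and therefore
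\[b \leq \left(0.79 \log \frac{1}{p} + \frac{D(3/7) + D(4/7)}{2} + \delta\right) t
< 0.4045 t.\]
By (\ref{size}), $\mu(Y) \geq e^{-0.4045t - K}$. Apply Theorem \ref{oneset} to
$Y$, using the second plan. If its second conclusion holds, then
$B_t(V) \geq B_t(Y)$ gives (\ref{goal}), because
\[0.4045 + Q_2 < 0.7441.\]
If its first conclusion holds, then (\ref{redY}) gives (\ref{goal}), because
\[P_1 + 2\delta + 0.21 \times 0.4045 + P_2 < 0.7453.\]
This covers every case. \hfill$\Box$

\section{Staying near the diagonal}

It remains to handle colourings in which we never meet a set as dense as
Theorem \ref{dense} requires. For these we run the Erd\H{o}s--Szekeres process
with a threshold that slowly turns against whichever colour is ahead. Conlon
\cite{C12} also uses a slowly varying threshold near the diagonal. The
difference here is that Theorem \ref{dense} stops the process from ever leaving
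this region.

\medskip\noindent
{\bf Proof of Theorem \ref{main}:}\hspace{1mm}
Let $q = 0.6592$, and put
\[w_0 = \frac{1}{2} \log \frac{1}{q(1-q)}, \qquad
h = \frac{1}{2} \log \frac{q}{1-q}.\]
Since $q(1-q) = 0.22465536$ and $2.11^{-2} < 0.22462$, we have
$w_0 < \log 2.11$. Also $w_0 > 0.746$. Fix a positive integer $M$ so large that
$w = w_0 + h/(2M)$ is less than $\log 2.11$.

We keep a set $S$, initially $V$. In this proof, $i$ and $j$ denote the numbers
of red and blue steps taken so far, and $z = i - j$. We will always have
$|z| \leq M$. Let
\[\alpha = w_0 - \frac{hz}{M}, \qquad \beta = w_0 + \frac{hz}{M}.\]
Then $e^{-\alpha} + e^{-\beta} \leq 2 e^{-w_0} \cosh h = 1$. Consequently, at
least half of the vertices of $S$ have at least $e^{-\alpha}|S|$ red neighbours
in $S$, or at least half have at least $e^{-\beta}|S|$ blue neighbours in $S$.

We stop if $z = M$ and the red alternative holds, or if $z = -M$ and the blue
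one holds. The relevant threshold is then exactly $q$, so Theorem \ref{dense}
applies to $S$, possibly with the colours exchanged. Otherwise we take a step in
a colour whose alternative holds. That is, we use (\ref{pick}), applied to
$R_{t-i}(S)$ or $B_{t-j}(S)$, to choose one of the vertices in question, and pass
to its neighbourhood in $S$ in that colour. This keeps $|z| \leq M$. We also stop
if $i$ or $j$ reaches $t$.

A step of either colour which moves from $z$ to $z'$ lowers $\log \mu(S)$ by at
most
\[w_0 - \frac{h}{2M} (z'^2 - z^2 - 1).\]
The sum of these terms telescopes, giving $\mu(S) \geq e^{-w(i+j)}$ at all
times. A red step taken after $i$ earlier red steps therefore chooses its vertex
from a set of measure at least $\frac{1}{2} e^{-w(2i + M)}$, and similarly for
blue. If $m = \min(i,j)$ when we stop, it follows that
\[R_t(V) \geq e^{-wm^2 - O(t)} R_{t-i}(S), \qquad
B_t(V) \geq e^{-wm^2 - O(t)} B_{t-j}(S).\]

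If $i$ or $j$ equals $t$, one of these bounds is at least $e^{-wt^2 - O(t)}$. If
not, we apply Theorem \ref{dense} with $t - m$ in place of $t$. Since
$\mu(S) \geq e^{-w(2m + M)}$, it gives
\[\max(R_{t-i}(S), B_{t-j}(S)) \geq \max(R_{t-m}(S), B_{t-m}(S))
\geq e^{-2wm(t-m) - w(t-m)^2 - O(t)}.\]
In either case,
\[\max(R_t(V), B_t(V)) \geq e^{-wt^2 - O(t)}.\]
Letting $n$ tend to infinity, we get $c_t \geq e^{-wt^2 - O(t)}$. As
$e^w < 2.11$, the theorem follows. \hfill$\Box$

\section{Concluding remarks}

The constant $2.11$ is not quite the limit of the method. However, the last
section produces a constant of the form $(q(1-q))^{-1/2}$, so no improvement to
Theorem \ref{dense} alone can take it below $2$.

The statement one would really like, a possibility already raised in
\cite{C12}, is that random colourings are roughly optimal:
\[c_t = \sqrt{2}^{\,-(1+o(1))t^2}.\]
We have been able neither to prove nor to disprove this. Either outcome would
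have strong consequences for Ramsey numbers, as the following inequalities show.
The upper bound combines a blow-up, as used by Sawin \cite{S22}, with a count of
cliques in the spirit of Sz\'ekely \cite{Sz84}.

\begin{theorem}
For every $t \geq 3$,
\[c_t^{-1/t} \leq r(t,t) \leq 1 + \left(t^{t+1}/c_t\right)^{e/(t-1)}.\]
\end{theorem}

\begin{proof}
The lower bound follows from (\ref{erdos}). For $2 \leq j \leq t$, let
$N_j = r(t,j) - 1$, and take a colouring of $K_{N_j}$ with no red $K_t$ and no
blue $K_j$. A blue $K_i$ has at most $N_{j-i}$ common blue neighbours, so there
are at most $N_2 N_3 \cdots N_j$ blue cliques of any given order. Replace every
vertex by a large blue clique. The resulting colouring has no red $K_t$, and
shows that
\[c_t \leq t^{t+1} N_j^{-t} N_2 N_3 \cdots N_j.\]
With $\Lambda = \log(t^{t+1}/c_t)$, this reads
\[(t-1) \log N_j \leq \Lambda + \sum_{i=2}^{j-1} \log N_i.\]
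By induction, the right side is at most $\Lambda (1 + 1/(t-1))^{j-2}$. Hence
$\log N_t \leq e \Lambda/(t-1)$.
\end{proof}

A proof that $\sqrt{2}$ is the right constant would thus give
$r(t,t) \leq 2.57^t$ for large $t$, far below anything currently known. A
disproof would give an exponential improvement, for infinitely many $t$, on
Erd\H{o}s's lower bound \cite{E47} for $r(t,t)$. A more modest next question is
whether
\[c_t \geq 2^{-(1+o(1))t^2}.\]

\end{document}
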